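\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\act}{{\cdot}}
\newcommand{\fr}{\mathbin{\#}}
\newcommand{\aleq}{\approx_{\alpha}}
\newcommand{\ml}{\underline{\lambda}}
\newcommand{\sw}[2]{(#1\ #2)}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\MV}{\mathit{MV}}
\newcommand{\Id}{\mathtt{Id}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[From Nominal to Higher-Order Rewriting: A Short Proof]
      {From Nominal to Higher-Order Rewriting:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dom\'{\i}nguez and Fern\'andez
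that their translation of closed nominal rules into combinatory
reduction systems (CRSs) preserves rewriting on ground terms. The proof
rests on one observation. Once the captured atoms have been abstracted
from the value of a variable, all the permutations suspended on that
variable act on the result in the same way. The same observation shows
that the translation reflects rewriting, so termination and confluence
on ground terms transfer in both directions.
\end{abstract}

\maketitle

\section{Introduction}

Rewrite rules for languages with binders can be written in two styles.
In a combinatory reduction system (CRS)~\cite{Klop80,KOR93},
instantiation avoids capture, and a meta-variable receives as arguments
the bound variables it may depend on. In a nominal rewriting system
(NRS)~\cite{FGM04,FG07}, instantiation captures, and binding is
controlled by permutations and freshness constraints.

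Dom\'{\i}nguez and Fern\'andez~\cite{DF14,DF15} translate each standard
nominal rule $R$ (a closed rule whose left-hand side is headed by a
function symbol) into a CRS rule $R'$. Their main
result~\cite[Theorem~5.7]{DF15} says that every $R$-step from a ground
term translates to an $R'$-step. Its proof goes through ten auxiliary
results (numbered 3.8--3.13, 4.3 and 5.4--5.6 there). These include the
invariance of the translation of terms with variables under nominal
$\alpha$-equivalence, which takes a case analysis of the interaction
between swappings and argument lists, and then an induction on
derivations.

We prove the same theorem, for the same translation, from three short
lemmas (\ref{lem:passive}, \ref{lem:rule} and~\ref{lem:inst}) and
elementary facts about $\alpha$-conversion. No result of~\cite{DF15} is
assumed. The savings come from two sources.
\begin{itemize}
\item The terms being rewritten are ground, and a ground term translates
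to its own $\alpha$-class. So we never need to $\alpha$-convert a
nominal term that contains variables, and contexts need no lemma.
\item The CRS value of a variable $X$ is obtained by first abstracting
the captured atoms and then applying a permutation. By closedness, the
permutations suspended on $X$, on both sides of the rule, agree on the
atoms that remain free. So one valuation serves all occurrences of $X$.
\end{itemize}
The argument can also be run backwards. This gives the converse of the
theorem, which is not stated in~\cite{DF15}.

\medskip\noindent\textit{Related work.}
The translation and the theorem are due to Dom\'{\i}nguez and
Fern\'andez, and we know of no proof other than theirs. The valuation we
use is also theirs~\cite[Definition~5.1]{DF15}, and our three lemmas
have counterparts in their Lemmas 3.8, 4.3, 5.4 and~5.5. Our contribution
is the shorter argument and the converse.

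Passing the capturable atoms to a meta-variable as arguments goes back
to the work of Levy and Villaret on unification~\cite{LV12}. Dowek and
Gabbay~\cite{DG11} control such arguments by a capture typing, and
Cheney~\cite{Cheney05} relates nominal terms to patterns by applying
abstractions to names. Our main tool, that the action of a permutation
depends only on its values on the support, is from the theory of nominal
sets of Gabbay and Pitts~\cite{GP02,Pitts13}. The separate translation
from arbitrary CRSs to NRSs with explicit substitutions, studied
in~\cite{FGM04} and~\cite[Section~6]{DF15}, is not reconsidered here.

\medskip\noindent\textit{Overview of the paper.}
Section~\ref{sec:prelim} fixes the two formalisms.
Sections~\ref{sec:terms} and~\ref{sec:rules} treat the translation of
terms and of rules. Section~\ref{sec:preserve} proves the main theorem
and Section~\ref{sec:reflect} its converse. Section~\ref{sec:examples}
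gives two examples, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

Both formalisms use the same function symbols $f,g,\ldots$ and the same
countably infinite, totally ordered set of \emph{atoms} $a,b,\ldots$,
which serve as the variables of the CRS. A \emph{permutation} is a
bijection on atoms that moves finitely many of them. We write $\Id$ for
the identity and $\sw{a}{b}$ for a swapping. Permutations act on lists
of atoms componentwise.

\subsection{Nominal Rewriting}

\emph{Nominal terms} are given by
\[
s,t ::= a \mid \pi\act X \mid [a]s \mid f s \mid (s_1,\ldots,s_n),
\]
where $X$ is a \emph{variable} and $\pi$ is the permutation
\emph{suspended} on it. We write $X$ for $\Id\act X$ and $V(t)$ for the
set of variables of $t$. The term $t$ is \emph{ground} if $V(t)$ is
empty. The term $\rho\act t$ is obtained by applying the permutation
$\rho$ to all atoms, binders included, with
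$\rho\act(\pi\act X)=(\rho\circ\pi)\act X$. A \emph{substitution}
$\theta$ acts by $(\pi\act X)\theta=\pi\act(X\theta)$ and commutes with
the other constructors, so it may capture atoms.

A \emph{freshness context} $\Delta$ is a finite set of constraints
$a\fr X$. The judgements $\Delta\vdash a\fr t$ and
$\Delta\vdash s\aleq t$ are generated by the following rules, in which
$a\neq b$ and the prefix $\Delta\vdash$ is left implicit.
\begin{itemize}
\item $a\fr b$ and $a\fr[a]s$ always hold. We have $a\fr\pi\act X$ if
$\pi^{-1}(a)\fr X\in\Delta$. We have $a\fr[b]s$ and $a\fr fs$ if
$a\fr s$, and $a\fr(s_1,\ldots,s_n)$ if $a\fr s_i$ for all $i$.
\item $a\aleq a$ always holds. We have $\pi\act X\aleq\pi'\act X$ if
$c\fr X\in\Delta$ whenever $\pi(c)\neq\pi'(c)$. We have $fs\aleq ft$ and
$[a]s\aleq[a]t$ if $s\aleq t$, and tuples are compared componentwise.
Finally, $[a]s\aleq[b]t$ if $b\fr s$ and $\sw{a}{b}\act s\aleq t$.
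\end{itemize}
When no context is mentioned, it is empty. Inspection of the rules shows
that terms related by $\aleq$ have the same variables. A substitution
$\theta$ \emph{satisfies} a freshness context $\nabla$ if $a\fr X\theta$
for every $a\fr X\in\nabla$.

A \emph{rule} $R=\nabla\vdash l\to r$ consists of a freshness context
and two terms, such that every variable of $\nabla$ or $r$ occurs in
$l$. A \emph{context} $C[\;]$ is a term with one hole, and filling the
hole may capture atoms.

\begin{defi}[Nominal rewriting]\label{def:step}
For ground $t$, we write $t\to_R u$ if there are a context $C$, a term
$s$, a permutation $\rho$ and a substitution $\theta$ satisfying
$\nabla$ such that
\[
t=C[s],\qquad \rho\act(l\theta)\aleq s,\qquad
C[\rho\act(r\theta)]\aleq u .
\]
\end{defi}

With $\rho=\Id$ this is \cite[Definition~2.13]{DF15} on ground terms.
Following~\cite{FG10}, we use $\rho$ to account for the closure of an
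NRS under renaming of atoms. Indeed, if we rename $R$ throughout by
$\rho$, so that a suspended $\pi$ becomes $\rho\circ\pi\circ\rho^{-1}$,
and instantiate it by $X\mapsto\rho\act(X\theta)$, we get
$\rho\act(l\theta)$ and $\rho\act(r\theta)$. Thus $\to_R$ includes the
steps made with any renamed copy of $R$, and in particular closed
rewriting steps.

\begin{defi}[Closedness]\label{def:closed}
An occurrence of $\pi\act X$ \emph{captures} the atom $a$ if it lies in
the scope of an abstraction $[\pi(a)]$. We call $\nabla\vdash e$
\emph{closed} if
\begin{enumerate}
\item[(C1)] every subterm of $e$ that is an atom $a$ lies in the scope
of some $[a]$,
\end{enumerate}
and, for all $X$ and $a$ with $a\fr X\notin\nabla$,
\begin{enumerate}
\item[(C2)] if one occurrence of $X$ in $e$ captures $a$, then all of
them do;
\item[(C3)] if $\pi\act X$ and $\pi'\act X$ are occurrences in $e$ with
$\pi(a)\neq\pi'(a)$, then they capture $a$.
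\end{enumerate}
A rule $\nabla\vdash l\to r$ is \emph{standard} if $\nabla\vdash(l,r)$
is closed and $l$ has the form $fs$.
\end{defi}

These are Definitions 2.14 and 4.1 of~\cite{DF15}. The third condition
is worded there in terms of $a$ being abstracted in an occurrence, and
the accompanying explanation says that this means captured.
Section~\ref{sec:ex2} shows that the theorem needs this meaning.

\subsection{Combinatory Reduction Systems}

\emph{Meta-terms} are given by
\[
s,t ::= a \mid X(s_1,\ldots,s_n) \mid [a]s \mid f s \mid (s_1,\ldots,s_n),
\]
where $X$ is a \emph{meta-variable} of arity $n$. They are taken up to
renaming of bound atoms, so equality of meta-terms means equality of
$\alpha$-classes. We write $\FV(s)$ for the free atoms of $s$ and
$\MV(s)$ for its meta-variables. A meta-term is \emph{closed} if it has
no free atoms, and is a \emph{term} if it has no meta-variables.

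A \emph{substitute} is an expression $\ml\vec{x}.s$, also taken up to
renaming of bound atoms, where $s$ is a term and $\vec{x}$ is a list of
distinct atoms. It is applied to a list of terms by simultaneous
capture-avoiding substitution. In particular,
$(\ml\vec{x}.s)(\vec{x})=s$. A \emph{valuation} $\sigma$ assigns
substitutes of the right arity to finitely many meta-variables. To
compute $\sigma(s)$, choose a \emph{safe} representative of $s$, that
is, one whose bound atoms are free in no $\sigma(X)$. Then put
\[
\sigma(a)=a,\qquad
\sigma(X(s_1,\ldots,s_n))=\sigma(X)(\sigma(s_1),\ldots,\sigma(s_n)),
\]
and let $\sigma$ commute with the other constructors. The result does
not depend on the representative. The further naming conventions
of~\cite{DF15} can always be met by renaming bound atoms.

A \emph{CRS rule} $l\Rightarrow r$ is a pair of closed meta-terms such
that $l$ is headed by a function symbol, $\MV(r)\subseteq\MV(l)$, and
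each meta-variable in $l$ is applied to distinct bound atoms. Its
\emph{steps} are $C[\sigma(l)]\Rightarrow C[\sigma(r)]$, for contexts
$C$ and valuations $\sigma$ on $\MV(l)$.

Permutations act on meta-terms and substitutes by renaming all atoms,
and on valuations by $(\pi\act\sigma)(X)=\pi\act\sigma(X)$. We use three
standard facts about $\alpha$-conversion; see~\cite{GP02,Pitts13}.
\begin{enumerate}
\item[(F1)] $[a]s=[a]t$ if and only if $s=t$. For $a\neq b$, we have
$[a]s=[b]t$ if and only if $b\notin\FV(s)$ and $\sw{a}{b}\act s=t$.
The other constructors are compared componentwise.
\item[(F2)] For a meta-term or substitute $s$, we have
$\FV(\pi\act s)=\pi(\FV(s))$. If $\pi$ and $\pi'$ agree on $\FV(s)$,
then $\pi\act s=\pi'\act s$. (Take a representative whose bound atoms
are fixed by both.)
\item[(F3)] $\pi\act\sigma(s)=(\pi\act\sigma)(\pi\act s)$. (The
definition of $\sigma(s)$ singles out no atom.)
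\end{enumerate}

A binder needs to be safe only for the meta-variables below it.

\begin{lem}[Binders]\label{lem:binder}
If $a\notin\FV(\sigma(X))$ for all $X\in\MV(s)$, then
$\sigma([a]s)=[a]\sigma(s)$.
\end{lem}
\begin{proof}
Take $b\neq a$ that is not free in $s$, in $\sigma(s)$ or in any
$\sigma(X)$. By (F2), $\sw{a}{b}$ fixes $\sigma(X)$ for all
$X\in\MV(s)$. Using (F1), safety of $b$, (F3) and (F1) in turn,
\[
\sigma([a]s)=\sigma([b]\sw{a}{b}\act s)=[b]\sigma(\sw{a}{b}\act s)
=[b]\sw{a}{b}\act\sigma(s)=[a]\sigma(s).\qedhere
\]
\end{proof}

Ground nominal terms and CRS terms have the same grammar. The next
lemma, known from Urban, Pitts and Gabbay~\cite{UPG04}, says that they
also have the same notion of equality.

\begin{lem}[Ground terms]\label{lem:ground}
Let $s,t$ be ground. Then $a\fr s$ if and only if $a\notin\FV(s)$, and
$s\aleq t$ if and only if $s$ and $t$ are equal as CRS terms.
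\end{lem}
\begin{proof}
On ground terms, the freshness rules are the recursive clauses for
$a\notin\FV(s)$. Given this, the rules for $\aleq$ are the clauses of
(F1). Both claims follow by induction on the size of $s$.
\end{proof}

From now on, a ground nominal term that appears in a CRS expression or
equation stands for its $\alpha$-class.

\section{Translating Terms}\label{sec:terms}

\subsection{Overview of the Argument}

Let $X\theta$ be ground and let $\vec{x}$ be any list of distinct atoms.
Then
\begin{equation}\label{eq:key}
\bigl(\pi\act\ml\vec{x}.X\theta\bigr)(\pi\act\vec{x})
\;=\;\bigl(\ml(\pi\act\vec{x}).\,\pi\act(X\theta)\bigr)(\pi\act\vec{x})
\;=\;(\pi\act X)\theta .
\end{equation}
So $X(\pi\act\vec{x})$ has the same instance as $\pi\act X$, provided
that $X$ is given the value $\pi\act\ml\vec{x}.X\theta$. This value
appears to depend on the occurrence of $X$, through $\pi$. We shall see
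that it does not when $\vec{x}$ lists the captured atoms.

\subsection{The Translation and the Captured Atoms}

\begin{defi}[Term translation {\cite[Definitions 3.1 and 3.2]{DF15}}]
\label{def:trans}
Let $\Lambda_t(X)$ be the set of atoms abstracted above at least one
occurrence of $X$ in $t$. The meta-term $\T(\nabla,t)$ is obtained from
$t$ by replacing each occurrence $\pi\act X$ with $X(\pi\act\vec{y})$,
where $\vec{y}$ lists in increasing order the set
\[
\{\,a\mid \pi(a)\in\Lambda_t(X)\text{ and }a\fr X\notin\nabla\,\}.
\]
\end{defi}

For ground $t$ there is nothing to replace, so
$\hat{t}=\T(\emptyset,t)$ is the $\alpha$-class of $t$.

\begin{defi}[Captured and passive atoms]\label{def:passive}
Let $\nabla\vdash e$ be closed and let $X\in V(e)$. Consider the atoms
$a$ with $a\fr X\notin\nabla$. Those captured by every occurrence of $X$
in $e$, taken in increasing order, form the finite list $\vec{x}_X$. The
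others are called \emph{passive} for $X$.
\end{defi}

\begin{lem}[Passive atoms]\label{lem:passive}
If $a$ is passive for $X$, then $\pi(a)$ is the same atom for all
occurrences $\pi\act X$ in $e$, and this atom is not in $\Lambda_e(X)$.
\end{lem}
\begin{proof}
By (C2), no occurrence of $X$ captures $a$. By (C3), the suspended
permutations therefore all send $a$ to the same atom $c$. If an
occurrence of $X$ were in the scope of $[c]$, it would capture $a$.
\end{proof}

\section{Translating Rules}\label{sec:rules}

Fix a standard rule $R=\nabla\vdash l\to r$ and put $e=(l,r)$. The lists
$\vec{x}_X$ and the passive atoms are those of $\nabla\vdash e$, so both
sides of the rule are handled together.

\begin{defi}[Rule translation {\cite[Definition~4.2]{DF15}}]
The translation of $R$ is $R'=(\hat{l}\Rightarrow\hat{r})$, where
$\hat{l}=\T(\nabla,l)$ and $\hat{r}=\T(\nabla,r)$.
\end{defi}

\begin{lem}[Form of the translated rule]\label{lem:rule}
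Every occurrence $\pi\act X$ in $l$ or $r$ is translated to
$X(\pi\act\vec{x}_X)$, and $R'$ is a CRS rule.
\end{lem}
\begin{proof}
Let the occurrence be in $t\in\{l,r\}$, and let $a\fr X\notin\nabla$. If
$a$ is in $\vec{x}_X$, then $\pi(a)$ is abstracted above this
occurrence, so $\pi(a)\in\Lambda_t(X)$. Otherwise $a$ is passive, and
$\pi(a)\notin\Lambda_e(X)\supseteq\Lambda_t(X)$ by
Lemma~\ref{lem:passive}. Hence the list $\vec{y}$ of
Definition~\ref{def:trans} is $\vec{x}_X$.

It follows that $X$ has a single arity and that its arguments are
distinct bound atoms. All other atoms are bound by (C1). The conditions
on the head of $\hat{l}$ and on $\MV(\hat{r})$ are inherited from $R$.
\end{proof}

\section{Preserving Rewrite Steps}\label{sec:preserve}

\begin{lem}[Instances]\label{lem:inst}
Let $\theta$ satisfy $\nabla$, with $X\theta$ ground for all
$X\in V(l)$. For each such $X$, the substitute
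\[
\hat{\theta}(X)=\pi\act\ml\vec{x}_X.X\theta
\]
is the same for all occurrences $\pi\act X$ in $e$. The resulting
valuation satisfies $\hat{\theta}(\hat{l})=l\theta$ and
$\hat{\theta}(\hat{r})=r\theta$.
\end{lem}
\begin{proof}
Let $a$ be free in $\ml\vec{x}_X.X\theta$. Then $a$ is not in
$\vec{x}_X$, and $a\fr X\notin\nabla$ because $\theta$ satisfies
$\nabla$. So $a$ is passive for $X$. By Lemma~\ref{lem:passive} and
(F2), $\hat{\theta}(X)$ is independent of the occurrence and has no free
atom in $\Lambda_e(X)$.

For a subterm $s$ of $l$ or $r$, let $\hat{s}$ be the corresponding part
of the translation. We show $\hat{\theta}(\hat{s})=s\theta$ by induction
on $s$.
\begin{itemize}
\item If $s=\pi\act X$, then $\hat{s}=X(\pi\act\vec{x}_X)$ by
Lemma~\ref{lem:rule}. Compute $\hat{\theta}(X)$ from this same
occurrence. The claim is then~\eqref{eq:key}.
\item If $s=[a]s'$, then for every $X\in V(s')$ we have
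$a\in\Lambda_e(X)$, so $a$ is not free in $\hat{\theta}(X)$. By
Lemma~\ref{lem:binder} and the induction hypothesis,
$\hat{\theta}([a]\widehat{s'})=[a]\hat{\theta}(\widehat{s'})
=[a](s'\theta)$.
\item Both $\theta$ and $\hat{\theta}$ fix atoms and commute with
function symbols and tuples.\qedhere
\end{itemize}
\end{proof}

Since $\hat{l}$ and $\hat{r}$ are closed, every permutation $\rho$ fixes
them, by (F2). So the lemma and (F3) give
\begin{equation}\label{eq:inst}
\rho\act(l\theta)=(\rho\act\hat{\theta})(\hat{l}),\qquad
\rho\act(r\theta)=(\rho\act\hat{\theta})(\hat{r}).
\end{equation}

\begin{thm}[Preservation of reduction {\cite[Theorem~5.7]{DF15}}]
\label{thm:main}
Let $R$ be a standard nominal rule with translation $R'$, and let $t$ be
a ground nominal term. If $t\to_R u$, then $u$ is ground and
$\hat{t}\Rightarrow_{R'}\hat{u}$.
\end{thm}
\begin{proof}
Take $C$, $s$, $\rho$ and $\theta$ as in Definition~\ref{def:step}.
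Since $t=C[s]$ is ground and $\aleq$ preserves variables, $X\theta$ is
ground for all $X\in V(l)$. As $V(r)\subseteq V(l)$, the term $u$ is
ground too. Put $\sigma=\rho\act\hat{\theta}$. By
Lemma~\ref{lem:ground} and~\eqref{eq:inst},
\[
\hat{t}=C[\rho\act(l\theta)]=C[\sigma(\hat{l})]
\;\Rightarrow_{R'}\;
C[\sigma(\hat{r})]=C[\rho\act(r\theta)]=\hat{u}.\qedhere
\]
\end{proof}

\section{Reflecting Rewrite Steps}\label{sec:reflect}

Up to a permutation, every valuation has the form $\hat{\theta}$. This
gives the converse of Theorem~\ref{thm:main}.

\begin{thm}[Reflection of reduction]\label{thm:converse}
Let $R$ be a standard nominal rule with translation $R'$, and let $t,u$
be ground. If $\hat{t}\Rightarrow_{R'}\hat{u}$, then $t'\to_R u$ for
some ground $t'\aleq t$.
\end{thm}
\begin{proof}
Let $\hat{t}=C[\sigma(\hat{l})]$ and $\hat{u}=C[\sigma(\hat{r})]$. Let
$A$ be the finite set of atoms that appear in $\nabla$, are abstracted
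in $e$, or are moved by a permutation suspended in $e$. Every $a$ in
$\vec{x}_X$ belongs to $A$: for an occurrence $\pi\act X$, either $\pi$
moves $a$, or $a=\pi(a)$ is abstracted.

Choose $\rho$ such that the substitutes of $\tau=\rho^{-1}\act\sigma$
have no free atom in $A$. Let $X\theta$ be a ground term representing
$\tau(X)(\vec{x}_X)$. The atoms of $\vec{x}_X$ are distinct and not free
in $\tau(X)$, so
\[
\tau(X)=\ml\vec{x}_X.X\theta .
\]
If $a\fr X\in\nabla$, then $a$ is in $A$ but not in $\vec{x}_X$, so it
is not free in $X\theta$. Thus $\theta$ satisfies $\nabla$. The
permutations suspended in $e$ move only atoms of $A$, so they fix
$\tau(X)$ by (F2). Hence $\hat{\theta}=\tau$, and
$\rho\act\hat{\theta}=\sigma$.

Put $t'=C[\rho\act(l\theta)]$. By~\eqref{eq:inst} and
Lemma~\ref{lem:ground}, we have $t'\aleq t$ and
$C[\rho\act(r\theta)]\aleq u$. So $t'\to_R u$.
\end{proof}

\begin{cor}[Termination and confluence]
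An NRS consisting of standard rules terminates on ground terms if and
only if its translation terminates. It is confluent on $\aleq$-classes
of ground terms if and only if its translation is confluent.
\end{cor}
\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:converse}, CRS rewriting is
exactly the relation that nominal rewriting induces on $\aleq$-classes
of ground terms. This gives the claim about confluence, and shows that
an infinite nominal reduction yields an infinite CRS reduction.
Conversely, suppose $\hat{t}_0\Rightarrow\hat{t}_1\Rightarrow\cdots$.
Then there are $t_i'\aleq t_i$ with $t_i'\to t_{i+1}$.
Definition~\ref{def:step} allows the target of a step to be replaced by
any $\aleq$-equivalent term, so $t_0'\to t_1'\to\cdots$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Fresh, Captured and Passive Atoms}

Consider the standard rule
\[
b\fr X\;\vdash\; f\bigl([a]\sw{c}{d}\act X,\;[d]Y\bigr)\to
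g\bigl([b]\sw{a}{b}\sw{c}{d}\act X,\;[d]Y\bigr).
\]
For $X$, the atom $b$ is fresh, $a$ is captured, and all other atoms are
passive. The two permutations suspended on $X$ differ only at $a$ and
$b$. The translation is
\[
f([a]X(a),[d]Y(d))\Rightarrow g([b]X(b),[d]Y(d)).
\]
Take $X\theta=h(a,c)$ and $Y\theta=d$. The two occurrences of $X$ give
$\ml a.h(a,d)$ and $\ml b.h(b,d)$, which are the same substitute. Both
rules produce the step
\[
f([a]h(a,d),[d]d)\to g([b]h(b,d),[d]d).
\]
Here $d$ is free in $\hat{\theta}(X)$ and is also a binder of the rule,
though not one above $X$. Lemma~\ref{lem:binder} is there to cover this
situation.

\subsection{The Third Closedness Condition}\label{sec:ex2}

The rule
\[
c\fr X,\ d\fr X\;\vdash\;
g([a]\sw{a}{c}\act X)\to g([a]\sw{a}{d}\act X)
\]
satisfies (C1) and (C2). Both occurrences of $X$ lie under $[a]$, but
neither captures $a$, so (C3) fails. With $X\theta=a$, the rule rewrites
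$g([a]c)$ to $g([a]d)$. Its translation is $g([a]X)\Rightarrow g([a]X)$,
which changes no term. So Theorem~\ref{thm:main} would be false if (C3)
asked only that the occurrences lie in the scope of $[a]$.

\section{Conclusions and Future Work}\label{sec:concl}

Closedness sorts the atoms, for each variable of a rule, into three
kinds. Fresh atoms are absent from the value of the variable, captured
atoms become the arguments of the meta-variable, and passive atoms are
treated alike by all occurrences. Together with
equation~\eqref{eq:key}, this shows that a standard rule and its
translation define the same relation on ground terms modulo
$\alpha$-equivalence. We leave open whether the correspondence extends
to rewriting on terms with variables and freshness assumptions, with
reduction of meta-terms on the CRS side.

\end{document}
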